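\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^{n+1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The singular set of stable capillary hypersurfaces]{On the singular set of stable capillary minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

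\begin{abstract}
We improve the estimate of G.~Wang and X.~Zhang for the dimension of the singular set of stable capillary minimal hypersurfaces in the half-space $\HH$. We prove the optimal bound $n-7$ when the contact angle $\theta$ is close to $0$ or $\pi$, where only $n-5$ was known, and also when $|\cos\theta|\le\frac15$. We prove the bound $n-6$ when $|\cos\theta|\le\frac12$. The explicit ranges come from a new divergence inequality on the link of a capillary cone. The small angles are treated with a curvature estimate that is uniform in $\theta$. For $n\le6$ and $\theta$ close to $0$ or $\pi$, we also obtain the Bernstein theorem for properly embedded stable capillary minimal hypersurfaces with no assumption on area growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$ and $\theta\in(0,\pi)$, and write $\HH=\{x\in\R^{n+1}:x_1>0\}$. We call $\p\HH$ the \emph{wall}. A liquid occupying a set $E\subset\HH$ has the capillary energy
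\[
\mathcal A_\theta(E)=\cH^n(\p^*E\cap\HH)-\cos\theta\,\cH^n(\p^*E\cap\p\HH).
\]
The interface $M$ of a smooth critical point, with unit normal $\nu$, satisfies
\begin{equation}\label{eq:young}
H=0\ \text{ on }M,\qquad\langle\nu,e_1\rangle=\cos\theta\ \text{ on }\p M\subset\p\HH .
\end{equation}
Let $A(\tau,\xi)=\langle D_\tau\xi,\nu\rangle$ be the second fundamental form and $\eta$ the outer co-normal. The second variation is nonnegative exactly when
\begin{equation}\label{eq:stab}
\int_M|A|^2\varphi^2\le\int_M|\na\varphi|^2+\cot\theta\int_{\p M}A(\eta,\eta)\varphi^2\qquad\text{for all }\varphi\in C^1_c(M).
\end{equation}

Away from the wall, the work of Simons \cite{Sim68}, Schoen--Simon \cite{SS81} and Wickramasekera \cite{Wic14} shows that the singular set of an embedded stable minimal hypersurface has dimension at most $n-7$. At the wall, minimizers of $\mathcal A_\theta$ were studied by De Philippis--Maggi \cite{DPM15}, Chodosh--Edelen--Li \cite{CEL25} and Pacati--Tortone--Velichkov \cite{PTV25}. Firester--Tsiamis--Wang \cite[Conjecture 1.6]{FTW26} conjecture that the bound $n-7$ holds for minimizers at every angle.

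As $\theta\to0$, the problem degenerates to the one-phase Bernoulli problem. There, stable cones are flat in dimensions at most four \cite{CJK04,JS15}, and a recent preprint of OpenAI \cite{OAI26} settles dimensions five and six. Together with the small-angle analysis of \cite{CEL25}, this gives the bound $n-7$ for \emph{minimizers} with small contact angle.

For hypersurfaces that are only stable, a regularity and compactness theory in all dimensions was built by Wang--Zhang \cite{WZ26}. We recall their setting.

\begin{definition}
A properly immersed two-sided hypersurface is a \emph{capillary minimal hypersurface} if it satisfies \eqref{eq:young}. It is \emph{stable} if it also satisfies \eqref{eq:stab}.
\end{definition}

\begin{definition}[{\cite[Definition 1.4]{WZ26}}]
A point of the support of a varifold $V$ in $\overline{\HH}$ is \emph{$\theta$-regular} in two cases. In the first, the support is locally an embedded $C^2$ hypersurface without boundary. In the second, the point lies on the wall, and the support is locally a finite union of embedded $C^2$ hypersurfaces that meet the wall at angle $\theta$ and have disjoint interiors. Two different sheets may touch only along the wall, tangentially, and with opposite induced normals. The remaining points form $\Sing_\theta V$.
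\end{definition}

\begin{definition}[{\cite[Definition 1.7]{WZ26}}]
For $\Lambda\ge1$, the class $\mathscr V(\theta,\Lambda)$ consists of the varifolds $\overline V=V+|\cos\theta|W$ in $\overline{\HH}\cap B_2$ such that:
\begin{enumerate}
\item $V=|M|$ for a stable capillary minimal hypersurface $M$, and $\cH^{n-2}(\Sing_\theta V)=0$;
\item $W$ is an integral $n$-varifold supported on the wall;
\item $\overline V$ has mass at most $\Lambda$ and is stationary under vector fields tangent to the wall.
\end{enumerate}
Its closure in the varifold topology is denoted by $\overline{\mathscr V}(\theta,\Lambda)$.
\end{definition}

The main theorem of \cite{WZ26} bounds the dimension of the singular set in $\overline{\mathscr V}(\theta,\Lambda)$ by $n-n_\theta$. Here $n_\theta=7$ if $|\theta-90^\circ|<4.580^\circ$, $n_\theta=6$ if $4.580^\circ\le|\theta-90^\circ|<16.664^\circ$, and $n_\theta=5$ otherwise. Our main result is the following improvement.

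\begin{theorem}\label{thm:main}
There is an absolute constant $\theta_0\in(0,\frac\pi4)$ with the following property. Set
\[
N_\theta=\begin{cases}
7,&\text{if }|\cos\theta|\le\frac15\ \text{ or }\ \min\{\theta,\pi-\theta\}\le\theta_0,\\
6,&\text{if }\frac15<|\cos\theta|\le\frac12,\\
5,&\text{otherwise.}
\end{cases}
\]
Let $n\ge2$ and $\overline V\in\overline{\mathscr V}(\theta,\Lambda)$. Then $\overline V=V+|\cos\theta|W$, where $V$ and $W$ are integral, $W$ is supported on the wall, and $\spt\|V\|\setminus\Sing_\theta V$ is a stable capillary minimal hypersurface. The set $\Sing_\theta V$ is empty if $n<N_\theta$, is discrete if $n=N_\theta$, and has Hausdorff dimension at most $n-N_\theta$ if $n>N_\theta$.
\end{theorem}

Thus the two windows around $90^\circ$ grow from $4.580^\circ$ and $16.664^\circ$ to $11.53^\circ$ and $30^\circ$. Near $0$ and $\pi$, the bound drops from $n-5$ to $n-7$. There is a corresponding Bernstein theorem.

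\begin{corollary}\label{cor:bernstein}
Let $2\le n<N_\theta$. A connected, properly embedded, stable capillary minimal hypersurface in $\overline{\HH}$ with Euclidean area growth is flat.
\end{corollary}

For small angles the growth hypothesis can be removed.

\begin{theorem}\label{thm:noarea}
Let $2\le n\le6$ and $\min\{\theta,\pi-\theta\}\le\theta_0$. Every connected, properly embedded, stable capillary minimal hypersurface in $\overline{\HH}$ is flat.
\end{theorem}

The closest results without a growth assumption concern immersions. They cover $n=2$ (see Hong--Saturnino \cite{HS23} and Li--Zhou--Zhu \cite{LZZ24}), and $n=3$ with $|\cot\theta|$ below a constant close to $0.45$ (Li--Lu--Xia \cite{LLX26}).

\begin{remark}
The value $7$ cannot be increased for any $\theta$. Indeed, the area-minimizing cone $\{2|y|^2=|z|^2\}\subset\R^3\times\R^5$ of \cite{Law72}, translated to have vertex $\frac32e_1$, does not meet the wall inside $B_2$.

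One expects that $7$ is the right value for \emph{every} angle. We do not prove this. For $\theta\le\frac\pi2$, the cases left open are five-dimensional cones with $\theta_0<\theta<\frac\pi3$ and six-dimensional cones with $\theta_0<\theta<\arccos\frac15$. Our proof gives no numerical value for $\theta_0$.
\end{remark}

Our first ingredient is a pointwise inequality on the link of a capillary cone, in the sense of Section \ref{sec:links}.

\begin{theorem}[Divergence inequality]\label{thm:div}
Let $\Sigma^m$ be the link of a regular capillary cone. Assume that $m=4$ and $0\le\cos\theta\le\frac12$, or that $m=5$ and $0\le\cos\theta\le\frac15$. Put
\[
\beta=\frac m6,\qquad\kappa=\frac{m-3}2,\qquad k=\frac{\cos\theta}{\sin^2\theta},\qquad h=x_1,\qquad p=\na h,\qquad\phi=|A|^\beta .
\]
On $\{A\ne0\}$ define
\[
Y=\beta|A|^{2\beta-2}\tr(A^3)\,p-(2\beta-1)|A|^{2\beta}Ap,\qquad Z=\phi\na\phi+k(1-\kappa h)Y .
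\]
Then, on $\{A\ne0\}$,
\begin{align}
\dv Z&>|\na\phi|^2+\Big(\frac{(m-1)^2}4-|A|^2\Big)\phi^2&&\text{in }\Sigma,\label{eq:divin}\\
\langle Z,\eta\rangle&=-\cot\theta\,A(\eta,\eta)\phi^2&&\text{on }\p\Sigma.\label{eq:divbd}
\end{align}
\end{theorem}

Testing stability with a power of $|A|$ goes back to \cite{Sim68,SSY75}. In \cite{WZ26} the resulting cubic boundary term is bounded in absolute value and then moved inside by a trace inequality. We instead extend that term exactly, with its sign, and use the Codazzi equation in each principal direction separately. The idea of pairing the test function with a separate vector field depending on the normalized curvature is taken from \cite{OAI26}. Our vector field is elementary, and its verification uses neither \cite{OAI26} nor a computer.

Our second ingredient is a curvature estimate that is linear in the angle. Let $\Pi$ be the orthogonal projection onto the wall, which we identify with $\R^n$.

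\begin{definition}
Let $\theta<\frac\pi2$ and let $U\subset\R^n$ be open. A stable capillary minimal hypersurface $M$ in $[0,\infty)\times U$ is an \emph{admissible graph over $U$} if $\langle\nu,e_1\rangle\ge\cos\theta$ on $M$, and $\Pi:M\to U$ is proper and is injective on the interior of $M$.
\end{definition}

\begin{theorem}\label{thm:curv}
There are absolute constants $\theta_1\in(0,\frac\pi4)$ and $C$ such that, for $2\le n\le6$ and $\theta\le\theta_1$, every admissible graph over $B^n_R$ satisfies $|A|\le C\tan\theta/R$ over $B^n_{R/2}$.
\end{theorem}

The proof is a blow-up to the one-phase problem. This passage was introduced for minimizers in \cite{CEL25}. Small-angle curvature estimates for stable surfaces in $\R^3$ appear in Eichmair--Koerber \cite{EK26}, and the link between entire solutions and curvature bounds for the one-phase problem appears in Kamburov--Wang \cite{KW24}. Here we use the recent rigidity theorem of Long--Zhou \cite{LZ26}.

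The two ingredients give the following classification, on which Theorem \ref{thm:main} rests.

\begin{theorem}\label{thm:cones}
A stable regular capillary cone of dimension $n$ and contact angle $\theta$ is flat in each of the following cases:
\begin{enumerate}
\item[(i)] $n=5$ and $|\cos\theta|\le\frac12$;
\item[(ii)] $n=6$ and $|\cos\theta|\le\frac15$;
\item[(iii)] $n\in\{5,6\}$ and $\min\{\theta,\pi-\theta\}\le\theta_0$.
\end{enumerate}
\end{theorem}

\noindent\emph{Organization.} Section \ref{sec:prelim} contains the identities on the link and the results we quote. Theorems \ref{thm:div} and \ref{thm:curv} are proved in Sections \ref{sec:div} and \ref{sec:graphs}. Section \ref{sec:reg} deduces Theorem \ref{thm:main} from the classification of cones, and Section \ref{sec:bern} treats the Bernstein theorems. The classification is proved in Section \ref{sec:cones}, using only Sections \ref{sec:prelim}--\ref{sec:graphs}. Two algebraic estimates are checked in the appendix.

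\section{Preliminaries}\label{sec:prelim}

Changing $\nu$ to $-\nu$ changes $\theta$ to $\pi-\theta$ and preserves \eqref{eq:stab}. We therefore assume $\theta\le\frac\pi2$ from now on, and we write
\[
c=\cos\theta,\qquad s=\sin\theta,\qquad h=x_1,\qquad v=\langle\nu,e_1\rangle .
\]

\subsection{Capillary cones}\label{sec:links}

A \emph{regular capillary cone} of dimension $n=m+1\ge3$ is a cone $M$ that is a capillary minimal hypersurface away from its vertex, and whose link $\Sigma^m\subset\mathbb S^n$ is compact and connected, with nonempty boundary and embedded interior. The boundary is allowed to touch itself. The cone is \emph{stable} if \eqref{eq:stab} holds for test functions supported away from the vertex.

By separation of variables and the sharpness of Hardy's inequality, the link of a stable cone satisfies
\begin{equation}\label{eq:linkstab}
\int_\Sigma|\na\psi|^2+\Big(\frac{(m-1)^2}4-|A|^2\Big)\psi^2+\cot\theta\int_{\p\Sigma}A(\eta,\eta)\psi^2\ge0
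\end{equation}
for every Lipschitz function $\psi$ on $\Sigma$.

On $\Sigma$ we have $p=\na h=e_1-hx-v\nu$. Hence $|p|^2=1-h^2-v^2$, and
\begin{equation}\label{eq:first}
\na p=vA-hI,\qquad\na v=-Ap,\qquad\Delta h=-mh,\qquad\Delta v=-|A|^2v .
\end{equation}
The tensor $\na A$ is symmetric and trace-free. Simons' identity \cite{Sim68} reads
\begin{equation}\label{eq:simons}
\tfrac12\Delta|A|^2=|\na A|^2+(m-|A|^2)|A|^2 .
\end{equation}
On $\p\Sigma$ we have $h=0$, $v=c$ and $p=-s\eta$. The next formula is known \cite[Lemma C.2]{LZZ24}; we derive it to fix the signs.

\begin{lemma}\label{lem:bd}
Along $\p\Sigma$ the vector $\eta$ is a principal direction, and
\[
\tfrac12\p_\eta|A|^2=\cot\theta\,\big(\tr A^3-2A(\eta,\eta)|A|^2\big).
\]
\end{lemma}

\begin{proof}
Since $v$ is constant on $\p\Sigma$, we have $A(p,\xi)=0$ for $\xi$ tangent to $\p\Sigma$. Put $a=A(\eta,\eta)$. Differentiating this relation along a second tangent vector $\xi'$, and using $\na p=cA$, gives
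\[
(\na_\eta A)(\xi,\xi')=\cot\theta\,(A^2-aA)(\xi,\xi').
\]
Taking the trace yields $(\na_\eta A)(\eta,\eta)=-\cot\theta\,|A|^2$. Now contract $\na_\eta A$ with $A$.
\end{proof}

\begin{lemma}\label{lem:graph}
If a connected hypersurface is properly embedded in the open half-space $\HH$ and has $v>0$, then $\Pi$ is injective on it.
\end{lemma}

\begin{proof}
The hypersurface separates $\HH$ into two components, and $\nu$ points into the same one everywhere. A line parallel to $e_1$ enters that component at each crossing, so it crosses at most once.
\end{proof}

\subsection{The one-phase problem}

Let $U\subset\R^n$ be open. A continuous function $u\ge0$ is a \emph{classical solution} in $U$ if $\Omega=\{u>0\}$ is a smooth domain in $U$, lying locally on one side of its boundary, $u$ is smooth up to $\p\Omega\cap U$, and
\[
\Delta u=0\ \text{ in }\Omega,\qquad|Du|=1\ \text{ on }\p\Omega\cap U .
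\]
Put $\mathsf H=-D^2u(Du,Du)$ on $\p\Omega\cap U$. The solution is \emph{stable} if $\int_{\p\Omega}\mathsf H\varphi^2\le\int_\Omega|D\varphi|^2$ for all $\varphi\in C^1_c(U)$.

\begin{theorem}\label{thm:onephase}
Let $2\le n\le6$, and let $u$ be a stable classical solution in $U$. Then $D^2u=0$ in $\{u>0\}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $U=\R^n\setminus\{0\}$ and $u$ is one-homogeneous;
\item[(b)] $U=\R^n$.
\end{enumerate}
\end{theorem}

Part (a) is due to \cite{CJK04,JS15} for $n\le4$ and to \cite{OAI26} for $n=5,6$. The main theorem of \cite{OAI26} is stated for minimizers; the version for stable cones is recorded in \cite[Theorem 3]{FR26}. Part (b) is \cite[Corollary 1.2]{LZ26}. Its cases $n=3$ and $n=4$ are due to \cite{CFFS25} and \cite{FRS26}.

\subsection{The stable Bernstein theorem}

The following is used only for Theorem \ref{thm:noarea}.

\begin{theorem}[\cite{FCS80,CL24,CLMS24,Maz24,HLW26}]\label{thm:SB}
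For $2\le n\le6$, every complete two-sided stable minimal immersion $M^n\to\R^{n+1}$ without boundary is flat. Consequently, by point-picking, a complete two-sided stable minimal immersion with boundary satisfies $|A|\le C(n)/\dist_M(\cdot,\p M)$.
\end{theorem}

\section{The divergence inequality}\label{sec:div}

In this section $m\in\{4,5\}$, the constants $\beta,\kappa,k$ are those of Theorem \ref{thm:div}, and
\[
\rho=\frac1{\sqrt{m(m-1)}},\qquad\mu_4=0.518,\quad\mu_5=0.828,\qquad\Gamma_4=\frac{32}9,\quad\Gamma_5=\frac{24}5 .
\]
The hypothesis on $\theta$ says that $0\le k\le\frac23$ if $m=4$, and that $0\le k\le\frac5{24}$ if $m=5$.

\begin{lemma}\label{lem:alg}
Let $\lambda_1,\dots,\lambda_m$ satisfy $\sum\lambda_i=0$ and $\sum\lambda_i^2=1$. Put $\sigma=\sum\lambda_i^3$ and fix an index $j$.
\begin{enumerate}
\item[(i)] We have $|\sigma|\le(m-2)\rho$ and $|\beta\sigma-(2\beta-1)\lambda_j|\le\mu_m$.
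\item[(ii)] Let $t_1,\dots,t_m$ have sum zero. Define $X=\sum\lambda_it_i$ and
\begin{align*}
\ell&=3\sum_i\lambda_i^2t_i-\big(2(1-\beta)\sigma+2(2\beta-1)\lambda_j\big)X,\\
G&=t_j^2+3\sum_{i\ne j}t_i^2-(2-\beta)X^2 .
\end{align*}
Then $\ell^2\le\Gamma_mG$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we refine Okumura's inequality \cite{Oku74}. Each $\lambda_i$ is at most $(m-1)\rho$, and
\[
(m-2)\rho-\sigma=\sum_i(\lambda_i+\rho)^2\big((m-1)\rho-\lambda_i\big).
\]
All terms on the right are nonnegative. Put $t=\max\{0,-\rho-\lambda_j\}$. Keeping only the $j$-th term gives $\sigma\le(m-2)\rho-m\rho t^2$. Since $-\lambda_j\le\rho+t$,
\[
\beta\sigma-(2\beta-1)\lambda_j\le(m\beta-1)\rho+(2\beta-1)t-m\beta\rho t^2\le(m\beta-1)\rho+\frac{(2\beta-1)^2}{4m\beta\rho}.
\]
The last expression is $0.5172\ldots$ for $m=4$ and $0.8273\ldots$ for $m=5$. The lower bounds follow by changing the sign of every $\lambda_i$. Part (ii) is proved in Appendix \ref{app:1}.
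\end{proof}

\begin{lemma}\label{lem:poly}
Let $h\ge0$ and $h^2+v^2\le1$. Put $\chi=1-\kappa h$, $q=1-h^2-v^2$, and
\begin{align*}
a_2&=1-\beta-(2\beta-1)k\chi v-\tfrac14\beta\Gamma_mk^2\chi^2q,\\
a_1&=k\big(m(m-2)\beta\rho\,h\chi+\kappa\mu_mq\big),\\
a_0&=m\beta-\tfrac14(m-1)^2 .
\end{align*}
Then $a_0>0$ and $4a_0a_2>a_1^2$.
\end{lemma}

This is proved in Appendix \ref{app:2}.

\begin{proof}[Proof of Theorem \ref{thm:div}]
Work at a point where $w=|A|>0$. Choose an orthonormal basis in which $A/w$ is diagonal, with entries $\lambda_i$. Put $T=\na A/w$ and $\chi=1-\kappa h$.

For each $j$, let $X_j,\ell_j,G_j$ be the quantities of Lemma \ref{lem:alg}(ii) for $t_i=T_{iij}$. Note that $X_j=\na_jw/w$. Since $T$ is symmetric,
\[
|T|^2\ge\sum_j\Big(T_{jjj}^2+3\sum_{i\ne j}T_{iij}^2\Big).
\]
Together with \eqref{eq:simons}, this gives
\begin{equation}\label{eq:d1}
\frac{\dv(\phi\na\phi)-|\na\phi|^2}{\phi^2}=\beta\Big(|T|^2-(2-\beta)\sum_jX_j^2+m-w^2\Big)\ge\beta\sum_jG_j+\beta(m-w^2).
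\end{equation}

Next we differentiate $Y$. By \eqref{eq:first} and $\dv A=0$, we have $\dv p=-mh$ and $\dv(Ap)=vw^2$. Also $\na_j\tr A^3=3w^3\sum_i\lambda_i^2T_{iij}$. Therefore
\begin{equation}\label{eq:d2}
\frac{\dv Y}{\phi^2}=\beta w\sum_jp_j\ell_j-m\beta h\sigma w-(2\beta-1)vw^2 .
\end{equation}
The weight contributes
\begin{equation}\label{eq:d3}
\frac{\langle\na\chi,Y\rangle}{\phi^2}=-\kappa w\sum_jp_j^2\big(\beta\sigma-(2\beta-1)\lambda_j\big)\ge-\kappa\mu_mw|p|^2 .
\end{equation}
Finally, Lemma \ref{lem:alg}(ii) yields, for each $j$,
\begin{equation}\label{eq:d4}
G_j+k\chi wp_j\ell_j\ge-\tfrac14\Gamma_mk^2\chi^2w^2p_j^2 .
\end{equation}

We combine \eqref{eq:d1}--\eqref{eq:d4}, using $|\sigma|\le(m-2)\rho$ and $|p|^2=1-h^2-v^2$. The result is
\[
\frac{\dv Z-|\na\phi|^2}{\phi^2}+w^2-\frac{(m-1)^2}4\ge a_2w^2-a_1w+a_0 .
\]
The right side is positive by Lemma \ref{lem:poly}. This proves \eqref{eq:divin}.

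On $\p\Sigma$, let $\lambda=A(\eta,\eta)/w$. There $\chi=1$ and $kp=-\cot\theta\,\eta$. By Lemma \ref{lem:bd},
\[
\langle Z,\eta\rangle=\cot\theta\,w\phi^2\Big(\beta(\sigma-2\lambda)-\big(\beta\sigma-(2\beta-1)\lambda\big)\Big)=-\cot\theta\,\lambda w\phi^2,
\]
which is \eqref{eq:divbd}.
\end{proof}

\section{Capillary graphs with small contact angle}\label{sec:graphs}

Let $M$ be an admissible graph with $\theta\le\frac\pi4$. We give $M$ the flat metric pulled back by $\Pi$, denote the corresponding derivative by $D$, and put $u=\cot\theta\,x_1$. Then $|Du|\le1$, and
\begin{equation}\label{eq:mse}
\Delta u=\frac{\tan^2\theta\,D^2u(Du,Du)}{1+\tan^2\theta\,|Du|^2}\ \text{ in }M,\qquad u=0,\quad|Du|=1\ \text{ on }\p M .
\end{equation}
Since $A=v\tan\theta\,D^2u$, the norms $|A|$ and $\tan\theta\,|D^2u|$ are comparable up to an absolute constant.

\begin{lemma}\label{lem:limit}
Let $U$ be $\R^n$ or $\R^n\setminus\{0\}$, and let $\theta_j\to0$. Let $M_j$ be admissible graphs with angles $\theta_j$ over open sets that exhaust $U$. Assume that $|D^2u_j|$ is locally uniformly bounded over $U$. Assume also that there are points $X_j\in M_j$ such that
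\[
\Pi(X_j)\ \text{converges in }U,\qquad\sup_ju_j(X_j)<\infty,\qquad\inf_j|D^2u_j(X_j)|>0 .
\]
Then there is a stable classical solution $u$ in $U$ with $D^2u\not\equiv0$ in $\{u>0\}$. If the $M_j$ are cones, then $u$ can be taken one-homogeneous.
\end{lemma}

\begin{proof}
\emph{Step 1: convergence.} Equation \eqref{eq:mse} is uniformly elliptic, so all derivatives of $u_j$ are locally bounded away from $\p M_j$.

At a boundary point, choose coordinates $(y',y_n)$ on the wall in which $Du_j$ is the last basis vector. By the Hessian bound, $(y',u_j)$ maps a neighborhood of the point diffeomorphically onto a half-ball of locally uniform radius. The last component $\psi$ of the inverse map is bounded in $C^{1,1}$. It solves a uniformly elliptic quasilinear equation, with the uniformly oblique boundary condition $\psi_n=\sqrt{1+|D'\psi|^2}$. The coefficients depend smoothly on $\tan^2\theta_j$. Schauder estimates therefore bound all derivatives of $\psi$, independently of $j$.

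After passing to a subsequence, the components of $M_j$ containing $X_j$ converge smoothly, as pointed manifolds with boundary, to a connected flat manifold $N$. The projections converge to a local isometry $\Pi:N\to U$, which is injective on the interior of $N$. The functions $u_j$ converge to a harmonic function $u\ge0$ with
\[
|Du|\le1,\qquad D^2u\not\equiv0,\qquad u=0\ \text{ and }\ |Du|=1\ \text{ on }\p N .
\]
In particular $u>0$ in the interior.

The induced metrics of $M_j$ converge to the flat one. Moreover $A_j\to0$ and $\cot\theta_j\,A_j(\eta,\eta)\to-\mathsf H$. Hence \eqref{eq:stab} passes to the limit and gives $\int_{\p N}\mathsf H\varphi^2\le\int_N|D\varphi|^2$ for all $\varphi\in C^1_c(N)$.

\emph{Step 2: the limit does not touch itself.} We have $\Delta|Du|^2=2|D^2u|^2\not\equiv0$, and $|Du|^2$ attains its maximum at every point of $\p N$. Hopf's lemma gives $2\mathsf H=\p_\eta|Du|^2>0$ on $\p N$.

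A boundary point and an interior point cannot have the same image, since $\Pi$ is injective on the interior. Suppose that two different boundary points have the same image. For the same reason, the two sheets of $\p N$ are then tangent, with opposite inner normals. They are graphs $y_n=\gamma_\pm(y')$ with $\gamma_+\ge\gamma_-$, where $N$ lies above $\gamma_+$ and below $\gamma_-$. At the contact point their values of $\mathsf H$ are $-\Delta\gamma_+$ and $\Delta\gamma_-$. The sum of these is nonpositive, contradicting $\mathsf H>0$. So $\Pi$ is injective on $N$.

Each chart from Step 1 contains an interior ball of locally uniform radius. By injectivity, finitely many charts cover the preimage of a compact subset of $U$. Thus $\Pi$ is a proper embedding, and $u$ extended by zero is a stable classical solution in $U$. Invariance under dilations is inherited from the $M_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
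By translation and scaling, it is enough to bound $(1-|\Pi|)|D^2u|$ over $\overline{B^n_1}$ for admissible graphs over $B^n_2$ with small angle.

Suppose that no such bound exists. Then, for some $n$, there are graphs $M_j$ with $\theta_j\to0$ for which the maximum of this quantity tends to infinity. Let it be attained at $X_j$. Translate along the wall so that $\Pi(X_j)=0$, and dilate by the factor $|D^2u_j(X_j)|$. We obtain admissible graphs over balls $B^n_{R_j}$, with
\[
R_j\to\infty,\qquad|D^2u_j|\le2,\qquad|D^2u_j(X_j)|=1 .
\]
Since $|Du_j|\le1$, interior estimates for \eqref{eq:mse} give $|D^2u_j|\le C/r$ at the center of any flat ball of radius $r$ in the interior of $M_j$. So $X_j$ stays at bounded distance from $\p M_j$, and $u_j(X_j)$ is bounded. Lemma \ref{lem:limit} now produces a solution in $\R^n$ that contradicts Theorem \ref{thm:onephase}(b).
\end{proof}

\section{Compactness and regularity}\label{sec:reg}

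The arguments of Wang--Zhang reduce the regularity problem to the classification of cones. We state this reduction separately.

\begin{proposition}[{\cite[Sections 6 and 7]{WZ26}}]\label{prop:WZ}
Fix $\theta\in(0,\pi)$ and $N\in\{5,6,7\}$. Suppose that every stable regular capillary cone with angle $\theta$ and dimension less than $N$ is flat. Then the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:bernstein} hold with $N$ in place of $N_\theta$.
\end{proposition}

In \cite{WZ26} this is written for $N=n_\theta$. The sheeting theorems and the minimum distance theorem of that paper hold for every angle, and interior singularities have dimension at most $n-7$ by \cite{SS81}. The value of $n_\theta$ enters only in the dimension reduction \cite[Lemma 6.7]{WZ26}, and in the identification of the blow-down in \cite[Theorem 7.1]{WZ26}. In both places, what is used is the flatness of stable cones of dimension less than $n_\theta$ that are regular away from the vertex. The cone over each component of the immersed link is either the wall or a stable regular capillary cone in our sense. Hence the same proofs give Proposition \ref{prop:WZ}.

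\begin{proof}[Proof of Theorem \ref{thm:main}]
Stable regular capillary cones of dimensions three and four are flat for every angle by \cite[Theorem 1.16]{WZ26}. Those of dimension $5\le n<N_\theta$ are flat by Theorem \ref{thm:cones}. Apply Proposition \ref{prop:WZ} with $N=N_\theta$.
\end{proof}

\section{Bernstein theorem}\label{sec:bern}

Corollary \ref{cor:bernstein} follows from Proposition \ref{prop:WZ} in the same way. We turn to the statement without area growth.

\begin{proof}[Proof of Theorem \ref{thm:noarea}]
By Theorem \ref{thm:SB} we may assume that $\p M\ne\emptyset$. In this proof, $\na$ and $\Delta$ refer to $M$, and $d=\dist_M(\cdot,\p M)$. The function $h$ is harmonic and is positive in the interior, and $|\na h|^2=1-v^2$.

By Theorem \ref{thm:SB} and the Gauss equation, the Ricci curvature is at least $-C/d^2$. The Cheng--Yau estimate \cite{CY75} then gives a constant $C_0=C_0(n)\ge1$ such that
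\begin{equation}\label{eq:CY}
|\na h|\le C_0\,h/d .
\end{equation}
Fix $\varepsilon=(2C_06^{C_0})^{-1}$.

\emph{Step 1: if $\theta$ is small, then $h\le\varepsilon d$.} Assume that $s<\varepsilon$, and suppose that the set $F=\{d>0,\ h\ge\varepsilon d\}$ is nonempty. Since $|\na h|=s$ on $\p M$, the set $F$ is closed in $M$.

There is a point $X\in F$ such that no point of $F$ within distance $5d(X)$ of $X$ has $d\le\frac12d(X)$. Otherwise we could build a Cauchy sequence in $F$ converging to a point of $\p M$. Rescale so that $d(X)=1$.

Let $X'$ be an interior point of the intrinsic ball $\mathcal B$ of radius $2$ about $X$. If $d(X')\le\frac12$, then $h(X')<\varepsilon d(X')$. If $d(X')>\frac12$, a shortest geodesic from $X'$ to $\p M$ contains a point with $d=\frac12$. That point is within distance $5$ of $X$, so $h<\frac\varepsilon2$ there. Integrating \eqref{eq:CY} along the geodesic, and using $d(X')\le3$, gives $h(X')\le6^{C_0}\varepsilon d(X')$. In both cases \eqref{eq:CY} shows that $|\na h|\le\frac12$. Hence $|v|\ge\frac{\sqrt3}2$ on $\mathcal B$.

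Take the largest ball about $\Pi(X)$ over which the interior of $M$ extends from $X$ as the graph of a function $f$. Its radius lies in $[\frac{\sqrt3}2,1]$, we have $|Df|\le1$ on it, and the closure of the graph contains a point of $\p M$. At that point $f=0$ and $|Df|=\tan\theta$.

The positive function $f$ solves a uniformly elliptic equation, and $f(\Pi(X))\ge\varepsilon$. Harnack's inequality and Hopf's barrier give $\tan\theta\ge c(n)\varepsilon$. This is false for small $\theta$, so $F$ is empty.

\emph{Step 2: $M$ is a graph.} By Step 1 and \eqref{eq:CY}, $|\na h|\le\frac12$ on $M$. Since $M$ is connected and $v=c>0$ on $\p M$, we get $v\ge\frac{\sqrt3}2$. By Lemma \ref{lem:graph}, the interior of $M$ is the graph of a function $f>0$ over an open set $\Omega$, and $|Df|\le1$. As $M$ is proper, $f\le\dist(\cdot,\p\Omega)$. In particular $\Pi:M\to\R^n$ is proper.

\emph{Step 3: $|Df|\le\tan\theta$.} Suppose that $L=\sup|Df|>\tan\theta$, and take points at which $|Df|$ tends to $L$. After rigid motions of the wall and dilations, we get functions $f_i$ on domains $\Omega_i$ and a unit vector $e$ such that
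\[
B^n_1(e)\subset\Omega_i,\qquad0\in\p\Omega_i,\qquad|Df_i(e)|\to L .
\]
A subsequence converges uniformly on the closed ball, and smoothly inside it, to a solution $f_\infty\ge0$ of the minimal surface equation with $f_\infty(0)=0$.

On the graph of $f_\infty$, the positive function $v$ satisfies $\Delta v=-|A|^2v$ and has an interior minimum. So $f_\infty$ is affine, and therefore $f_\infty(y)=L\langle y,e\rangle$.

Fix $L'\in(\tan\theta,L)$. Put $t=1-|y-e|$, so that $t\le\langle y,e\rangle$, and let $\psi=L'(t+Kt^2)$. Choose $K$ large and then $\delta>0$ small. Then $\psi$ is a subsolution of the minimal surface equation in the annulus $\{0<t<\delta\}$, and $\psi<L\delta$ on $\{t=\delta\}$. For large $i$, the comparison principle gives $f_i\ge\psi$ in the annulus. Both functions vanish at $0$, so $\tan\theta=|Df_i(0)|\ge L'$. This is a contradiction.

Steps 2 and 3 show that $M$ is an admissible graph over $\R^n$. Letting $R\to\infty$ in Theorem \ref{thm:curv} gives $A=0$.
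\end{proof}

\section{Stable minimal capillary cones}\label{sec:cones}

Throughout this section, $\Sigma^m$ is the link of a stable regular capillary cone $M$, $m\in\{4,5\}$, and $w=|A|$.

\subsection{Proof of Theorem \ref{thm:cones}: cases (i) and (ii)}

Let $\phi$ and $Z$ be as in Theorem \ref{thm:div}. On $\{w>0\}$ put
\[
Q=\dv Z-|\na\phi|^2-\Big(\frac{(m-1)^2}4-w^2\Big)\phi^2>0 .
\]
To deal with the zeros of $A$, let $\zeta_\varepsilon=\min\{1,(w/\varepsilon-1)_+\}$. Since $|Y|\le Cw^{2\beta+1}$ and $|\na w|$ is bounded,
\[
\langle\na\zeta_\varepsilon,Z\rangle\ge\frac1\varepsilon\mathbf 1_{\{\varepsilon<w<2\varepsilon\}}\big(\beta w^{2\beta-1}|\na w|^2-Cw^{2\beta+1}\big)\ge-C\varepsilon^{2\beta}.
\]
By the divergence theorem and \eqref{eq:divbd},
\[
\int_\Sigma\zeta_\varepsilon\dv Z\le-\cot\theta\int_{\p\Sigma}\zeta_\varepsilon A(\eta,\eta)\phi^2+C\varepsilon^{2\beta}.
\]
Let $\varepsilon\to0$, using monotone convergence for the terms $Q$ and $|\na\phi|^2$. We obtain
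\[
\int_{\{w>0\}}\Big[Q+|\na\phi|^2+\Big(\frac{(m-1)^2}4-w^2\Big)\phi^2\Big]+\cot\theta\int_{\p\Sigma}A(\eta,\eta)\phi^2\le0 .
\]
On the other hand, apply \eqref{eq:linkstab} to the Lipschitz function $(\phi-\varepsilon)_+$ and let $\varepsilon\to0$. This shows that the same expression without $Q$ is nonnegative. Hence $\int_{\{w>0\}}Q\le0$, and so $w\equiv0$. \qed

\subsection{Proof of Theorem \ref{thm:cones}: case (iii)}

The first lemma is the argument of \cite[Section 8.2]{WZ26}, carried out in our dimensions.

\begin{lemma}\label{lem:conegraph}
If $c>\frac45$, then $M\setminus\{0\}$ is an admissible graph over $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $f=(c-v)_+$, which vanishes on $\p\Sigma$. Since $f\le1+c$, we have $f-c\le f/(1+c)$. Testing $\Delta v=-w^2v$ with $f$ gives
\[
\int_\Sigma|\na f|^2=\int_\Sigma w^2f(f-c)\le\frac1{1+c}\int_\Sigma w^2f^2 .
\]
The function $h$ is a positive Dirichlet eigenfunction with eigenvalue $m$, so $m\int f^2\le\int|\na f|^2$. By \eqref{eq:linkstab},
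\[
\int_\Sigma w^2f^2\le\Big(1+\frac{(m-1)^2}{4m}\Big)\int_\Sigma|\na f|^2\le\frac95\int_\Sigma|\na f|^2 .
\]
As $1+c>\frac95$, it follows that $f=0$, that is, $v\ge c$. Injectivity follows from Lemma \ref{lem:graph}. Finally $h^2+|p|^2\le s^2$ on $\Sigma$, which makes $\Pi$ proper.
\end{proof}

\begin{lemma}\label{lem:gap}
If $c>\frac45$ and $M$ is not flat, then $\max_\Sigma w\ge\frac1{10}\tan\theta$.
\end{lemma}

\begin{proof}
Suppose that $\max w<\frac1{10}\tan\theta$; in particular $w<\frac1{10}$. By \eqref{eq:simons} and Lemma \ref{lem:bd},
\[
\int_\Sigma|\na A|^2+\Big(m-\frac1{100}\Big)w^2\le3\cot\theta\int_{\p\Sigma}w^3\le\frac3{10}\int_{\p\Sigma}w^2 .
\]
Since $h\le s$ and $|p|\le s$,
\[
\int_{\p\Sigma}w^2=-\frac1s\int_\Sigma\dv(w^2p)\le\int_\Sigma mw^2+2w|\na A|\le\int_\Sigma|\na A|^2+(m+1)w^2 .
\]
These two inequalities force $w\equiv0$.
\end{proof}

Suppose now that there are nonflat stable regular capillary cones $M_j$ of dimension $n\in\{5,6\}$ with angles $\theta_j\to0$. By Lemma \ref{lem:conegraph}, they are admissible graphs over $\R^n\setminus\{0\}$ for large $j$. Theorem \ref{thm:curv} gives $|D^2u_j|\le C/|\Pi|$.

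By Lemma \ref{lem:gap}, there are points $X_j$ on the links with $|D^2u_j(X_j)|\ge\frac1{10}$. They satisfy $\cos\theta_j\le|\Pi(X_j)|\le1$ and $u_j(X_j)\le1$. After passing to a subsequence, Lemma \ref{lem:limit} yields a one-homogeneous stable classical solution in $\R^n\setminus\{0\}$ whose Hessian does not vanish identically. This contradicts Theorem \ref{thm:onephase}(a), and proves (iii) for some positive $\theta_0$.

We fix $\theta_0$ small enough for both this argument and the proof of Theorem \ref{thm:noarea}. \qed

\appendix

\section{Miscellaneous computations}

All terminating decimals below are exact rational numbers.

\subsection{Proof of Lemma \ref{lem:alg}(ii)}\label{app:1}

Write $\lambda=\lambda_j$. For $i\ne j$ put $z_i=\lambda_i+\frac\lambda{m-1}$, so that $\sum z_i=0$. Let $r=\sum z_i^2\in[0,1]$ and $\tau=\sum z_i^3$. Then
\[
\lambda^2=\frac{m-1}m(1-r),\qquad\sigma=\tau+\frac{\lambda}{m-1}\big(m-2-(m+1)r\big).
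\]
Okumura's inequality gives $|\tau|\le r^{3/2}/\sqrt6$ for $m=4$, and $|\tau|\le r^{3/2}/\sqrt3$ for $m=5$. Since $r(1-r)\le\frac14$,
\begin{equation}\label{eq:lt}
|\lambda\tau|\le0.177\,r\quad(m=4),\qquad|\lambda\tau|\le0.2582\,r\quad(m=5).
\end{equation}

Eliminate $t_j=-\sum_{i\ne j}t_i$, and regard $t=(t_i)_{i\ne j}$ as a vector in $\R^{m-1}$. Then $X=\delta\cdot t$ and $\ell=\xi\cdot t$, where
\[
\delta_i=z_i-\frac m{m-1}\lambda,\qquad\xi_i=\delta_i(3z_i+b),
\]
\[
b=\frac{3(m-2)}{m-1}\lambda-2(1-\beta)\sigma-2(2\beta-1)\lambda .
\]
For $y\in\R^{m-1}$, let $\bar y$ be the mean of its entries and $\mathring y$ its mean-free part. With $b'=b-\frac{3m}{m-1}\lambda$ we have
\begin{equation}\label{eq:xi}
\begin{gathered}
\bar\xi=\frac{3r-m\lambda b}{m-1},\qquad\mathring\xi\cdot z=3\tau+b'r,\\
|\mathring\xi|^2=9\Big(\sum z_i^4-\frac{r^2}{m-1}\Big)+6b'\tau+rb'^2 .
\end{gathered}
\end{equation}

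The form dual to $3|t|^2+(\sum t_i)^2$ is $\frac13[y,y]$, where
\[
[y,y']=\mathring y\cdot\mathring y'+\frac{3(m-1)}{m+2}\,\bar y\,\bar y' .
\]
Put $P_1=[\xi,\xi]$, $P_2=[\xi,\delta]$ and $D=3-(2-\beta)[\delta,\delta]$. Since $[\delta,\delta]=r+\frac{3m}{m+2}(1-r)$, we find $D=\frac{1+4r}3$ for $m=4$ and $D=\frac{3+8r}6$ for $m=5$. In particular $D>0$, so $G$ is positive definite. The formula for the inverse of a rank-one perturbation, followed by Cauchy--Schwarz, gives
\begin{equation}\label{eq:SM}
\sup_{t\ne0}\frac{\ell^2}G=\frac13\Big(P_1+\frac{(2-\beta)P_2^2}D\Big)\le\frac{P_1}D .
\end{equation}

\smallskip\noindent\emph{The case $m=4$.} Here $\sum z_i^4=\frac12r^2$, and
\begin{gather*}
b=\tfrac29\lambda(4+5r)-\tfrac23\tau,\qquad b'=-\tfrac29\lambda(14-5r)-\tfrac23\tau,\\
\bar\xi=\tfrac19(-8+7r+10r^2+8\lambda\tau).
\end{gather*}
We have $P_1=|\mathring\xi|^2+\frac32\bar\xi^2$ and $P_2=3\tau+b'r-2\lambda\bar\xi$. Expanding with \eqref{eq:xi},
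\begin{align*}
27P_1&=32+140r-351r^2+235r^3+25r^4-4\lambda\tau(142-87r-10r^2)-12(7+r)\tau^2,\\
9P_2&=(15+6r)\tau+\lambda(16-42r-10r^2).
\end{align*}
By \eqref{eq:lt} and $r\le1$,
\[
27P_1\le32+140r-91r^2+0.708\,r(142-87r),\qquad\text{so}\qquad P_1\le\tfrac{32}{27}+9r-5.6r^2 .
\]

For $P_2$, note that $(15+6r)|\tau|\le8.6r$. If $16-42r-10r^2\ge0$, then
\[
9|P_2|\le8.6r+\tfrac{\sqrt3}2(16-42r)\le8\sqrt3 .
\]
Otherwise $|16-42r-10r^2|\le36r$, and
\[
9|P_2|\le8.6r+18\sqrt3\,r\sqrt{1-r}\le8.6r+12 .
\]
In both cases $9|P_2|\le8\sqrt3+7r$, and hence $81P_2^2\le192(1+\frac32r)$. Therefore
\[
P_1+\frac{4P_2^2}{1+4r}\le\frac{32}3+r\Big(9-5.6r-\frac{640}{27(1+4r)}\Big)\le\frac{32}3,
\]
because $(9-5.6r)(1+4r)<20<\frac{640}{27}$. By the equality in \eqref{eq:SM}, $\ell^2\le\frac{32}9G$.

\smallskip\noindent\emph{The case $m=5$.} Here $\sum z_i^4\le\frac7{12}r^2$. To see this, write the four numbers $z_i$ as $\frac12(\pm y_1\pm y_2\pm y_3)$, with an even number of minus signs. Then $r=|y|^2$ and $\sum z_i^4=\frac14r^2+\sum_{i<l}y_i^2y_l^2$.

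With $\omega=\frac{37}{12}-\frac r2$, we have
\[
b=\lambda\big(\tfrac23+\tfrac r2\big)-\tfrac\tau3,\qquad b'=-\omega\lambda-\tfrac\tau3,\qquad\bar\xi=-\tfrac23+\tfrac{11}{12}r+\tfrac12r^2+\tfrac5{12}\lambda\tau .
\]
By \eqref{eq:xi} and \eqref{eq:lt},
\begin{align*}
|\mathring\xi|^2&\le3r^2+r\omega^2\lambda^2-\big(6-\tfrac23r\big)\omega\lambda\tau-\big(2-\tfrac r9\big)\tau^2\\
&\le3r^2+\tfrac45\big(\tfrac{37}{12}\big)^2r(1-r)+1.5492\,\omega r\le12.4r-5.3r^2 .
\end{align*}
Also $\bar\xi=\gamma r-\frac23$ for some $\gamma\in[0.8,1.53]$. The expression
\[
12.4r-5.3r^2+\tfrac{12}7\big(\gamma r-\tfrac23\big)^2-6.4r
\]
is convex in $\gamma$. At the two endpoints it is at most $0.77+4.2r-4.2r^2$ and $0.77+2.51r-1.28r^2$, respectively. Both are below $2.4$ on $[0,1]$. Hence $P_1\le2.4+6.4r=\frac{24}5D$, and \eqref{eq:SM} gives $\ell^2\le\frac{24}5G$. \qed

\subsection{Proof of Lemma \ref{lem:poly}}\label{app:2}

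\noindent\emph{The case $m=4$.} Here $a_0=\frac5{12}$, $\chi=1-\frac h2$ and $k\le\frac23$. We must show that $a_2>\frac35a_1^2$. With $x=k\chi v$ we have $-\frac13x+\frac{16}{27}x^2\ge-\frac3{64}$. Hence
\[
a_2\ge\tfrac{55}{192}-\tfrac{64}{243}\chi^2(1-h^2)\ge0.286-0.264\big(1-\tfrac h2\big)^2(1-h^2).
\]
Also
\[
0\le a_1\le1.03\,h\chi+0.173(1-h^2)=0.173+1.03h-0.688h^2 .
\]
Expanding and rounding the coefficients down,
\begin{align*}
a_2-\tfrac35a_1^2&\ge0.004+0.05h-0.3h^2+0.586h^3-0.22h^4\\
&=0.004+0.05h(1-3h)^2+h^3(0.136-0.22h).
\end{align*}
This is positive for $h\le0.6$. For $0.6\le h\le1$ we have $3h-1\ge\frac43h$. The middle term is then at least $0.088h^3$, while the last is at least $-0.084h^3$.

\smallskip\noindent\emph{The case $m=5$.} Here $a_0=\frac16$, $\chi=1-h$ and $k\le\frac5{24}$. We must show that $a_2>\frac32a_1^2$. Put $S=(1-h)(0.173+0.756h)$. Then
\[
a_2\ge\tfrac16-0.139\chi|v|-0.0435\chi^2(1-h^2-v^2),
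\]
\[
0\le a_1\le0.583\,h\chi+0.173q=S-0.173v^2 .
\]
In particular $a_1^2\le S^2-0.173v^2S$. It follows that
\[
a_2-\tfrac32a_1^2\ge\tfrac16-0.0435\chi^2(1-h^2)-\tfrac32S^2+\chi\big(0.088(1+1.72h)v^2-0.139|v|\big).
\]
The last bracket is at least
\[
-\frac{0.055}{1+1.72h}\ge-0.055\,(1-1.52h+1.32h^2).
\]
Here we used $\frac1{1+x}\le1-\frac89x+\frac49x^2$ for $x\ge0$, which follows from the identity $(1+x)(1-\frac89x+\frac49x^2)=1+\frac x9(1-2x)^2$. Expanding, rounding down, and writing $y=h-\frac14$, we get
\begin{align*}
a_2-\tfrac32a_1^2&\ge0.023-0.077h-0.274h^2+1.307h^3-0.814h^4\\
&=0.0038671875-0.0198125\,y+y^2\,(0.226875+0.9h-0.814h^2)\\
&\ge0.0038-0.02|y|+0.22y^2>0 .
\end{align*}
This proves the lemma. \qed

\begin{thebibliography}{CLMS24}

\bibitem[CJK04]{CJK04} L.~Caffarelli, D.~Jerison, and C.~Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. \textbf{350} (2004), 83--97.

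\bibitem[CFFS25]{CFFS25} H.~Chan, X.~Fern\'andez-Real, A.~Figalli, and J.~Serra, \emph{Global stable solutions to the free boundary Allen--Cahn and Bernoulli problems in 3D are one-dimensional}, preprint, 2025.

\bibitem[CY75]{CY75} S.~Y.~Cheng and S.-T.~Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[CEL25]{CEL25} O.~Chodosh, N.~Edelen, and C.~Li, \emph{Improved regularity for minimizing capillary hypersurfaces}, Ars Inven. Anal. (2025).

\bibitem[CL24]{CL24} O.~Chodosh and C.~Li, \emph{Stable minimal hypersurfaces in $\R^4$}, Acta Math. \textbf{233} (2024), 1--31.

\bibitem[CLMS24]{CLMS24} O.~Chodosh, C.~Li, P.~Minter, and D.~Stryker, \emph{Stable minimal hypersurfaces in $\R^5$}, arXiv:2401.01492.

\bibitem[DPM15]{DPM15} G.~De Philippis and F.~Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 473--568.

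\bibitem[EK26]{EK26} M.~Eichmair and T.~Koerber, \emph{Tangential limits of stable minimal capillary surfaces}, arXiv:2605.12277.

\bibitem[FR26]{FR26} X.~Fern\'andez-Real, \emph{Overview and recent progress on the classical Bernoulli free boundary problem}, arXiv:2611.26636.

\bibitem[FRS26]{FRS26} X.~Fern\'andez-Real and J.~Serra, \emph{The stability conjecture for the Bernoulli problem in dimension four}, arXiv:2609.05669.

\bibitem[FTW26]{FTW26} B.~Firester, R.~Tsiamis, and Y.~Wang, \emph{Area-minimizing capillary cones}, arXiv:2601.18794.

\bibitem[FCS80]{FCS80} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem[HLW26]{HLW26} H.~Hong, H.~Li, and G.~Wang, \emph{The stable Bernstein theorem in $\R^7$}, arXiv:2609.15720.

\bibitem[HS23]{HS23} H.~Hong and A.~Saturnino, \emph{Capillary surfaces: stability, index and curvature estimates}, J. Reine Angew. Math. (2023).

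\bibitem[JS15]{JS15} D.~Jerison and O.~Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. \textbf{25} (2015), 1240--1257.

\bibitem[KW24]{KW24} N.~Kamburov and K.~Wang, \emph{Nondegeneracy for stable solutions to the one-phase free boundary problem}, Math. Ann. (2024).

\bibitem[Law72]{Law72} H.~B.~Lawson, \emph{The equivariant Plateau problem and interior regularity}, Trans. Amer. Math. Soc. \textbf{173} (1972), 231--249.

\bibitem[LLX26]{LLX26} J.~Li, C.~Lu, and C.~Xia, \emph{Stable capillary minimal hypersurfaces in $\R^4_+$}, arXiv:2609.24251.

\bibitem[LZZ24]{LZZ24} C.~Li, X.~Zhou, and J.~J.~Zhu, \emph{Min-max theory for capillary surfaces}, J. Reine Angew. Math.

\bibitem[LZ26]{LZ26} Z.~Long and J.~Zhou, \emph{Global rigidity and the Hessian energy identity for the one-phase Bernoulli problem}, arXiv:2611.22799.

\bibitem[Maz24]{Maz24} L.~Mazet, \emph{Stable minimal hypersurfaces in $\R^6$}, preprint, 2024.

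\bibitem[Oku74]{Oku74} M.~Okumura, \emph{Hypersurfaces and a pinching problem on the second fundamental tensor}, Amer. J. Math. \textbf{96} (1974), 207--213.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint, September 24, 2026, \url{https://github.com/openai/math}.

\bibitem[PTV25]{PTV25} A.~Pacati, G.~Tortone, and B.~Velichkov, \emph{Some remarks on singular capillary cones with free boundary}, preprint, 2025.

\bibitem[SS81]{SS81} R.~Schoen and L.~Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem[SSY75]{SSY75} R.~Schoen, L.~Simon, and S.-T.~Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem[Sim68]{Sim68} J.~Simons, \emph{Minimal varieties in riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

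\bibitem[WZ26]{WZ26} G.~Wang and X.~Zhang, \emph{Regularity of stable capillary minimal hypersurfaces}, arXiv:2605.20964.

\bibitem[Wic14]{Wic14} N.~Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. \textbf{179} (2014), 843--1007.

\end{thebibliography}

\end{document}
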